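# Higher rank Donaldson–Thomas theory of points and the index of M5-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We insert a tautological class with $r$ new parameters into the rank $r$ K-theoretic Donaldson–Thomas partition function of $\mathbb A^3$. We prove a duality which turns the box-counting variable of the resulting series into an equivariant parameter. It follows that, for all $N$ and $r$, a specialisation of this series is the instanton formula proposed by Okazaki and by Choi–Kim–Lee–Roehl for the superconformal index of $N$ M5-branes on $\mathbb C^2/\mathbb Z_r$. The Awata–Kanno formula is the limit $N\to\infty$. We also prove that the instanton formula has the hidden symmetries predicted by the six-dimensional theory: the permutations of the three rotation parameters, the Weyl group of $SU(r)\times SU(r)$, and the exchange of the two coordinates of $\mathbb C^2$.

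## 1. Introduction

### 1.1. Overview

Fasola, Monavari and Ricolfi [FMR] computed the K-theoretic Donaldson–Thomas (DT) invariants of $\mathrm{Quot}_{\mathbb A^3}(\mathscr O^{\oplus r},n)$, extending Okounkov's theorem in rank 1 [Oko] and proving a conjecture of Awata–Kanno [AK]. Their answer is independent of the framing parameters. It is the index of a free theory, namely eleven-dimensional supergravity on $\mathbb C^3\times\mathbb C^2/\mathbb Z_r$.

We show that the same Quot schemes also describe the interacting theory obtained by placing $N$ M5-branes in this geometry. A formula for its superconformal index was recently proposed, for $r=1$ in [BM, Oka1, KR] and for all $r$ in [CKLR, Oka2]. It is an instanton sum for a circular quiver.

If the proposal is correct, this sum has a large symmetry group which mixes instanton numbers with equivariant weights. In the cited papers these symmetries are checked to finite order for $N\geq 2$. We rewrite the sum as a rank $r$ DT partition function, in which all but one of the generating symmetries are manifest, and we prove the remaining one separately.

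### 1.2. Main results

Throughout,
$$\mathfrak t=t_1t_2t_3,\qquad h=t_1t_2,\qquad M=(1-t_1)(1-t_2),\qquad P=M(1-t_3),\qquad \Bbbk=\mathbb Q(t_1,t_2).$$
A star denotes inversion of all variables. We write $\operatorname{Exp}$ for the plethystic exponential and $\operatorname{Log}$ for its inverse.

#### 1.2.1. DT invariants with two framings

Let $U=u_1+\dots+u_r$ be the character of the framing, and let $W=w_1+\dots+w_r$ be a sum of new variables. Let $\mathcal V$ be the tautological rank $n$ bundle on the Quot scheme. With $\widehat{\mathscr O}^{\rm vir}$ and $\Lambda^\bullet=\Lambda^\bullet_{-1}$ as in [FMR], define by localisation
$$\mathsf{DT}_{r|r}=\sum_{n\ge0}\big((-\mathfrak t^{1/2})^rq\big)^n\,\chi\left(\mathrm{Quot}_{\mathbb A^3}(\mathscr O^{\oplus r},n),\ \widehat{\mathscr O}^{\rm vir}\otimes\frac{\Lambda^\bullet(\mathcal V\otimes W^*)}{\Lambda^\bullet(\mathfrak t\,\mathcal V\otimes W^*)}\right).$$
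Setting all $w_c^{-1}=0$ recovers the series of [FMR], with $q$ rescaled. Put
$$m_c=w_c/u_c,\qquad s_c=m_{c+1}\cdots m_r,\qquad z_c=u_{c+1}/w_c,\qquad u_{r+1}=t_3u_1,$$
so that $s_r=1$ and $t_3=s_0z_1\cdots z_r$.

For a partition $\lambda\subset\mathbb Z_{\ge0}^2$ let $B_\lambda=\sum_{(i,j)\in\lambda}t_1^it_2^j$ and $D_\lambda=1-MB_\lambda$. A *hook chain* is a sequence of partitions $\nu=(\nu_1,\nu_2,\dots)$, almost all empty, with $\nu_r\supset\nu_{r+1}\supset\cdots$. For $1\le c\le r$ set
$$V_c=s_cB_{\nu_c}+\sum_{j\ge1}q^jB_{\nu_{c+rj}},\qquad n_c=\operatorname{rk}V_c,\qquad V_0=qV_r,$$
and define
$$\mathcal N_\nu=\sum_{c=1}^r\Big((s_c-s_{c-1})V_c^*+h(s_{c-1}^{-1}-s_c^{-1})V_{c-1}+MV_c^*(V_{c-1}-V_c)\Big),\qquad
\mathsf Z=\sum_\nu z_1^{n_1}\cdots z_r^{n_r}\operatorname{Exp}(\mathcal N_\nu).$$

**Theorem A.** *In $\Bbbk[m^{\pm1}][\![z,q]\!]$ one has $\mathsf{DT}_{r|r}=\operatorname{Exp}(\Psi)\,\mathsf Z$, where*
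$$\Psi=\frac{(1-h)\,q\,(s_0^{-1}-1)}{M(1-q)}-\frac{\Delta}{M}-\frac{(t_3-\mathfrak t)\,U(W-U)^*}{P},\qquad \Delta=\sum_{c<d}(u_d-hw_d)(w_c^{-1}-u_c^{-1}).$$

#### 1.2.2. The index at finite $N$

Fix $N\ge1$ and substitute
$$q=x^{-r},\qquad u_c=x^N\alpha_c,\qquad w_c=\beta_c,\qquad \textstyle\prod_c\alpha_c=\prod_c\beta_c=1,\qquad y=\mathfrak t/x. \tag{1.1}$$
Then $s_0=q^N$. For $rN$ arbitrary partitions $\nu_1,\dots,\nu_{rN}$ let
$$\mathcal B^c=s_cD_{\nu_c}+\sum_{j=1}^{N-1}q^jD_{\nu_{c+rj}},\qquad \mathcal B^0=q\mathcal B^r.$$
With $\mathsf N$ the Nekrasov factor of §2.3, the series
$$\mathsf Z_N=\sum_{\nu_1,\dots,\nu_{rN}}\prod_{c=1}^rz_c^{n_c}\frac{\mathsf N(\mathcal B^c,\mathcal B^{c-1})}{\mathsf N(\mathcal B^c,\mathcal B^c)}$$
is the instanton partition function of the circular $U(N)^r$ quiver at the Coulomb parameters of the hook-shaped Nahm pole [Oka2, CKLR].

We define the *M5-brane index* to be $\operatorname{Exp}(\mathsf i_N)$, where $\mathsf i_N=\Pi_N+\operatorname{Log}\mathsf Z_N$ and
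$$\begin{aligned}\Pi_N={}&\frac1M\Big(\sum_c\frac{u_c}{w_c}-1+(1-h)\sum_{i=0}^{N-1}x^{ri}\Big)+\frac1M\sum_{c<d}\Big(\frac{u_c}{w_d}-h\frac{w_d}{u_c}\Big)\\&+\frac1M\sum_{c<d}\Big(\frac{u_d}{u_c}+h\frac{w_d}{w_c}\Big)+\frac{t_3(UU^*-1)+\mathfrak t(WW^*-1)}{P}.\end{aligned}\tag{1.2}$$
The coefficients of $\operatorname{Log}\mathsf Z_N$ as a series in $z$ are rational functions. We expand them in $t_1,t_2$ and collect powers of $t_3$. That this is possible is part of the next statement.

**Theorem B.** *One has $\operatorname{Log}\mathsf{DT}_{r|r}\in\mathbb Q(q)[u^{\pm1},w^{-1}][\![t_1,t_2,t_3]\!]$. Under the substitution (1.1), for every $N\geq1$,*
$$\mathsf i_N=\operatorname{Log}\mathsf{DT}_{r|r}+\frac{(1-\mathfrak t)UW^*+\mathfrak t(UU^*+WW^*)-1-\mathfrak t}{P}.$$

#### 1.2.3. Hidden symmetries

**Theorem C.** *For all $N,r\ge1$:*

1. *The series $\mathsf i_N$ is symmetric in $t_1,t_2,t_3$, in $\alpha_1,\dots,\alpha_r$, and in $\beta_1,\dots,\beta_r$.*
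2. *Its expansion at $x=0$ is a power series in $t_1,t_2,t_3,x,y$ without constant term, with coefficients in $\mathbb Z[\alpha^{\pm1},\beta^{\pm1}]$.*
3. *This power series is invariant under $(x,y,\alpha,\beta)\mapsto(y,x,\beta,\alpha)$.*

By Theorem B, part (3) is also a functional equation for $\mathsf{DT}_{r|r}$ under $q\mapsto\mathfrak t^{-r}q^{-1}$. Write $\chi_\alpha=\sum\alpha_c$ and $\chi_\beta=\sum\beta_c$.

**Corollary D.** *One has*
$$P\,\mathsf i_1=x\chi_\alpha\chi_\beta^*+y\chi_\alpha^*\chi_\beta+\mathfrak t-t_1t_2-t_1t_3-t_2t_3,$$
$$\lim_{N\to\infty}P\,\mathsf i_N=\frac{(1-\mathfrak t^r)\prod_{i<j}(1-t_it_j)}{(1-\mathfrak t)(1-x^r)(1-y^r)}+\mathfrak t(\chi_\alpha\chi_\alpha^*+\chi_\beta\chi_\beta^*)-1-\mathfrak t.$$

### 1.3. Relation to string theory

The theory on $N$ M5-branes at $\mathbb C^2/\mathbb Z_r$ is expected to be dual to M-theory on $AdS_7\times S^4/\mathbb Z_r$. The type IIA reduction of this background has $r$ D6-branes and $r$ anti-D6-branes [AFRT], which we match with $U$ and $W$. Theorem B can therefore be read as a holographic identity which is exact in $N$.

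That $\operatorname{Exp}(\mathsf i_N)$ is the index of a quantum field theory remains a physical proposal. Our theorems concern the series defined above. For $r=1$, the prefactor (1.2) is that of [CKLR, (2.24)], with $x$ and $y$ interchanged and the free tensor multiplet restored. For $r>1$ it contains the additional factors described in [Oka2]: $\binom r2$ boundary chiral multiplets and a seven-dimensional vector multiplet term. We take (1.2) as our definition, and have not compared normalisations term by term for $r>1$.

### 1.4. Related works

Our main external input is the formula of Fukuda–Ohkubo–Shiraishi [FOS1] for changing the preferred direction of the intertwiners of [AFS]. Traces of this formula were used in [FOS2].

The idea of obtaining the rank 1 K-theoretic vertex from a brane spiralling around a cylinder is due to Zenkevich [Zen]. Section 3 uses $r$ such spirals. The interpolation of the series $\mathsf Z_N$ by one function of $x^N$ appears in [Oka2], and our insertion is of the kind studied in [NP]. The relation between the rank 1 DT formula and the large $N$ index is discussed in [RW].

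The operator $\check R$ of §5 is the Fock space $R$-matrix [MO, AKM]. The sum used in the proof of Lemma 5.3 is of M-string type [HKLV].

### 1.5. Plan of the paper

Section 2 collects the vertex formula and the operator identities we need. We prove Theorem A in §3 by computing one trace in two bases. Theorem B is proved in §4. Theorem C and Corollary D are proved in §5.

**Conventions.** Adams operations raise all variables, including $t_1$ and $t_2$, to their powers. An *identity of formal sums* means equality of the coefficient of every monomial.

## 2. Background material

### 2.1. Plethystic exponentials

For a Laurent polynomial $f=\sum n_\chi\chi$ with integer coefficients and $n_1\le0$, we regard $\operatorname{Exp}(f)=\prod(1-\chi)^{-n_\chi}$ as a rational function. We often use
$$\operatorname{Exp}(f^*)=\operatorname{Exp}(f)\prod_\chi(-\chi)^{n_\chi}.\tag{2.1}$$
Multiples of $M$ contribute $1$ to the last product.

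### 2.2. The higher rank vertex

By [FMR, §§3–6], the torus fixed points of the Quot scheme are the $r$-colored plane partitions $\overline\pi$ of size $n$. The fibre of $\mathcal V$ at $\overline\pi$ is $V=\sum_cu_c\sum_{(i,j,k)\in\pi_c}t_1^it_2^jt_3^k$. The virtual tangent space is
$$T=U^*V-\mathfrak t^{-1}UV^*+\mathfrak t^{-1}PV^*V,$$
and the contribution of $\overline\pi$ to $\chi(\widehat{\mathscr O}^{\rm vir})$ is $\det(T)^{-1/2}\operatorname{Exp}(T^*)$. Here $\det(T)^{1/2}=\mathfrak t^{rn/2}\det(U^*V)$. Applying (2.1) to $\Lambda^\bullet(VW^*)$ gives
$$\mathsf{DT}_{r|r}=\sum_{\overline\pi}(q/s_0)^{|\overline\pi|}\operatorname{Exp}\big((U-W)V^*-\mathfrak t(U-W)^*V-PV^*V\big).\tag{2.2}$$
In our normalisation, [FMR, Theorem A] reads
$$\operatorname{Log}\mathsf{DT}_{r|r}\big|_{w^{-1}=0}=\frac{(1-\mathfrak t^r)\prod_{i<j}(1-t_it_j)}{(1-\mathfrak t)(1-q^{-1})(1-\mathfrak t^rq)\,P}.\tag{2.3}$$

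### 2.3. Nekrasov factors

A *configuration* is an ordered sum $\mathcal A=\sum_i\mathcal A_i$ with $\mathcal A_i=a_iD_{\lambda_i}$. We call $a_i$ the *position* of $\lambda_i$. Put $\mathcal A_\emptyset=\sum a_i$ and $V_{\mathcal A}=\sum a_iB_{\lambda_i}$. For a second configuration $\mathcal B=\sum_ib_iD_{\mu_i}$ define
$$\mathsf N(\mathcal B,\mathcal A)=\operatorname{Exp}\Big(\frac{\mathcal B^*\mathcal A-\mathcal B_\emptyset^*\mathcal A_\emptyset}{M^*}\Big)=\operatorname{Exp}\big(-V_{\mathcal B}^*\mathcal A_\emptyset-h\mathcal B_\emptyset^*V_{\mathcal A}+MV_{\mathcal B}^*V_{\mathcal A}\big).\tag{2.4}$$
This is a Laurent polynomial, multiplicative in each argument. Its usual expression by arms and legs shows that
$$\mathsf N(bD_\mu,bD_\lambda)=0\ \text{ unless }\mu\subset\lambda,\qquad \mathsf N(hbD_\mu,bD_\lambda)=0\ \text{ unless }\lambda\subset\mu.\tag{2.5}$$
We also set
$$k(\mathcal A)=\prod_{i<j}\Big(\mathsf N(\mathcal A_i,\mathcal A_j)\prod_{\chi\in V_{\mathcal A_i}}(-h\chi/a_j)\Big).$$

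### 2.4. Vertex operators

Let $\Lambda$ be the ring of symmetric functions in an alphabet $X$ over $\Bbbk$, with degree operator $\mathsf d$. In plethystic notation, let $\Gamma_-(g)$ be multiplication by $\operatorname{Exp}(gX/M)$, and let $\Gamma_+(f)$ be the substitution $X\mapsto X+f$. Then
$$\Gamma_+(f)\Gamma_-(g)=\operatorname{Exp}(fg/M)\,\Gamma_-(g)\Gamma_+(f),\qquad \Gamma_+(f)\,q^{\mathsf d}=q^{\mathsf d}\,\Gamma_+(qf).$$
For $O_i=\Gamma_-(g_i)\Gamma_+(f_i)$ one has Wick's formula
$$P\operatorname{Log}\operatorname{Tr}\big(t_3^{\mathsf d}O_n\cdots O_1\big)=t_3M+\sum_{i<j}f_jg_i+t_3\sum_{i\ge j}f_jg_i.\tag{2.6}$$

For configurations with one term each, define
$$\mathsf C(\mathcal B,\mathcal A)=\frac{\mathsf N(\mathcal B,\mathcal A)}{\mathsf N(\mathcal B,\mathcal B)}\,\Gamma_-\big((\mathcal A-\mathcal B)^*\big)\,\Gamma_+(\mathcal B-h\mathcal A).$$
Now let $\mathcal A$ and $\mathcal B$ have $n$ terms each, and put
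$$\gamma_i=a_i/b_i,\qquad \ell_i=b_{i+1}/a_i,\qquad \mathsf v(b,a)=\operatorname{Exp}\Big(\frac1M\sum_{i<j}(b_j-ha_j)(a_i^{-1}-b_i^{-1})\Big).$$
Write $\langle O\rangle$ for the constant term of $O(1)$.

**Lemma 2.1.** *As power series in the $\ell_i$,*
$$\big\langle\mathsf C(\mathcal B_n,\mathcal A_n)\cdots\mathsf C(\mathcal B_1,\mathcal A_1)\big\rangle=\mathsf v(b,a)\,\frac{k(\mathcal B)}{k(\mathcal A)}\,\frac{\mathsf N(\mathcal B,\mathcal A)}{\mathsf N(\mathcal B,\mathcal B)}\prod_{i<j}\gamma_i^{-|\mu_j|}\gamma_j^{-|\lambda_i|}.$$

*Proof.* A pair $i<j$ contributes $\operatorname{Exp}\big((\mathcal B_j-h\mathcal A_j)(\mathcal A_i-\mathcal B_i)^*/M\big)$. Remove its value at the empty partitions, which accounts for $\mathsf v$. The terms containing $\mathcal A_j$ then give $\mathsf N(\mathcal B_i,\mathcal A_j)/\mathsf N(\mathcal A_i,\mathcal A_j)$. By (2.1), the terms containing $\mathcal B_j$ give
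$$\frac{\mathsf N(\mathcal B_j,\mathcal A_i)}{\mathsf N(\mathcal B_j,\mathcal B_i)}\;\gamma_i^{-|\mu_j|}\;\frac{\prod_{\chi\in V_{\mathcal B_i}}(-h\chi/b_j)}{\prod_{\chi\in V_{\mathcal A_i}}(-h\chi/b_j)}.$$
Multiplying over all pairs proves the claim. ∎

### 2.5. Changing the preferred direction

A superscript $(i)$ indicates the $i$-th factor of $\Lambda^{\otimes n}$. Let $\mathsf X(a)$ be the coefficient of $p^0$ in
$$\sum_{i=1}^na_i^{-1}\,\Gamma^{(i)}_-(M^*p)\,\Gamma_+^{(i)}(-M/p)\prod_{j>i}\Gamma_-^{(j)}\big((1-h)h^{i-j}M^*p\big).$$
For $n=1$ its eigenvectors are the modified Macdonald polynomials $H_\lambda$, normalised by $H_\lambda[1-p]=\prod_{\chi\in B_\lambda}(1-p\chi)$.

In general $\mathsf X(a)$ is triangular, with distinct eigenvalues $\sum_ia_i^{-1}D_{\lambda_i}^*$. Its eigenvectors are the *generalised Macdonald functions*
$$H_{\boldsymbol\lambda}(a)=H_{\lambda_1}\otimes\dots\otimes H_{\lambda_n}+(\text{terms with degree moved to later factors}).$$
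They depend only on the ratios $a_i/a_j$.

Let $\iota$ insert $1$ as the first tensor factor, and let $\varpi$ take the constant term in the last factor. Both maps intertwine the operators $\mathsf X$ up to an additive scalar. Hence
$$\iota H_{\boldsymbol\lambda}(a_2,\dots,a_n)=H_{(\emptyset,\boldsymbol\lambda)}(a),\qquad \varpi H_{(\boldsymbol\lambda,\mu)}(a)=\delta_{\mu,\emptyset}H_{\boldsymbol\lambda}(a_1,\dots,a_{n-1}).\tag{2.7}$$

Given $\zeta_0$, put $\zeta_i=\zeta_0/(\gamma_1\cdots\gamma_i)$ and define the *column*
$$\mathsf T(b,a)=\sum_{\nu_1,\dots,\nu_{n-1}}\prod_i\ell_i^{|\nu_i|}\ \bigotimes_{i=1}^n\mathsf C(\zeta_iD_{\nu_i},\zeta_{i-1}D_{\nu_{i-1}}),\qquad\nu_0=\nu_n=\emptyset.\tag{2.8}$$

**Theorem 2.2** (the duality formula of [FOS1]; see also [FOS2, §2]). *Let $\mathcal A_i=a_iD_{\lambda_i}$ and $\mathcal B_i=b_iD_{\mu_i}$. As series in the $\ell_i$,*
$$\mathsf T(b,a)H_{\boldsymbol\lambda}(a)=\sum_{\boldsymbol\mu}\prod_i\zeta_i^{|\lambda_i|}\zeta_{i-1}^{-|\mu_i|}\ \big\langle\mathsf C(\mathcal B_n,\mathcal A_n)\cdots\mathsf C(\mathcal B_1,\mathcal A_1)\big\rangle\,H_{\boldsymbol\mu}(b).$$

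*Remark 2.3.* Here is the dictionary with [FOS2]. Their parameters $(q,t)$ are our $(t_1^{-1},t_2)$. Their intertwiners are
$$\widehat\Phi_\lambda(v)=\Gamma_-(-\mathcal B^*)\Gamma_+(\mathcal B),\qquad\widehat\Phi^*_\lambda(v)=\Gamma_-(\mathcal A^*)\Gamma_+(-h\mathcal A),$$
with $\mathcal B=D_\lambda/v$ and $\mathcal A=D_\lambda/(h^{1/2}v)$. We have reversed the order of the tensor factors and rescaled each by a power of its degree operator. The two sides of Theorem 2.2 are their operators $\mathcal T^V$ and $\mathcal T^H$, before division by the vacuum matrix elements. Those two matrix elements agree, by $n$ applications of the case $n=1$, which goes back to [CNO].

Set $\widehat{\mathsf T}=\mathsf T/\mathsf v$ and $K_{\boldsymbol\lambda}(a)=k(\mathcal A)H_{\boldsymbol\lambda}(a)$. By Lemma 2.1, the theorem says
$$\widehat{\mathsf T}(b,a)K_{\boldsymbol\lambda}(a)=\sum_{\boldsymbol\mu}\zeta_n^{|\boldsymbol\lambda|}\zeta_0^{-|\boldsymbol\mu|}\,\frac{\mathsf N(\mathcal B,\mathcal A)}{\mathsf N(\mathcal B,\mathcal B)}\,K_{\boldsymbol\mu}(b).\tag{2.9}$$

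*Remark 2.4.* By (2.9), the matrix entries of $\widehat{\mathsf T}$ are rational functions. Their denominators are products of monomials, factors $k(\mathcal A)$ and $\mathsf N(\mathcal B,\mathcal B)$, and differences of eigenvalues of $\mathsf X$. Each of these is a monomial times an invertible power series in the ratios $a_{i+1}/a_i$ or $b_{i+1}/b_i$. None vanishes when the $a_i$, and likewise the $b_i$, are specialised to nonzero scalar multiples of distinct monomials in variables independent of $t_1,t_2$. All specialisations below are of this kind.

## 3. The DT partition function as a sum over hook chains

### 3.1. A shifted trace

Fix $L\ge2$ and let $n=rL$. Take $\zeta_0=s_0$ and
$$b_{c+rj}=u_ct_3^j\quad(0\le j<L),\qquad a_c=w_c,\qquad a_k=b_k=t_3b_{k-r}\quad(k>r),$$
where $1\le c\le r$. Then $\zeta_k=s_k$ for $k\le r$ and $\zeta_k=1$ for $k\ge r$. Also $\ell_c=z_c$, and $\ell_{c+rj}=z_cm_c$ for $j\ge1$. Consider the trace on $\Lambda^{\otimes(n-r)}$
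$$\mathcal T_L=\operatorname{Tr}\big(\varpi^r\,\mathsf T(b,a)\,\iota^r\,q^{\mathsf d}\big)\ \in\ \Bbbk[m^{\pm1}][\![z,q]\!].$$
We compute its coefficientwise limit as $L\to\infty$ in two ways.

**Proposition 3.1.** *One has*
$$\lim_{L\to\infty}\mathcal T_L=\operatorname{Exp}\Big(\frac\Delta M+\frac{(t_3-\mathfrak t)U(W-U)^*}{P}\Big)\,\mathsf{DT}_{r|r}.$$

*Proof.* The tuples $(a_{r+1},\dots,a_n)$ and $(b_1,\dots,b_{n-r})$ are proportional, so they define the same basis $H_{\boldsymbol\mu}$. By (2.7), the diagonal entry at $\boldsymbol\mu$ involves the configurations
$$\mathcal B=\mathcal B^\circ+E,\qquad\mathcal A=W+t_3\mathcal B^\circ,\qquad\text{where }\ \mathcal B^\circ=\sum_{k\le n-r}b_kD_{\mu_k},\quad E=t_3^{L-1}U.$$
Put $V=V_{\mathcal B^\circ}$. By (2.9), the entry is
$$\mathsf v(b,a)\,(q/s_0)^{|\boldsymbol\mu|}\,\frac{k(\mathcal B)}{k(\mathcal A)}\,\frac{\mathsf N(\mathcal B,\mathcal A)}{\mathsf N(\mathcal B,\mathcal B)},\qquad \frac{k(\mathcal B)}{k(\mathcal A)}=\frac{\mathsf N(\mathcal B^\circ,E)}{\mathsf N(W,t_3\mathcal B^\circ)}\prod_{\chi\in E^*V}(-h\chi).$$

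By (2.5) it vanishes unless $\mu_{k+r}\subset\mu_k$ for all $k$. In that case $\mu_c,\mu_{c+r},\dots$ are the layers of a plane partition $\pi_c$, and $V$ is the character of §2.2.

Since $(1-t_3)\mathcal B^\circ_\emptyset=U-E$, the Nekrasov factors multiply to
$$\operatorname{Exp}\big((U-W)V^*-\mathfrak t(U-W)^*V-PV^*V-EV^*+hE^*V\big).$$
By (2.1), the entry is therefore the summand of (2.2) times $\mathsf v(b,a)\operatorname{Exp}((h^{-1}-1)EV^*)$. For fixed $\overline\pi$ the last factor tends $z$-adically to $1$, and $\mathsf v(b,a)$ tends to the stated exponential. Only finitely many $\overline\pi$ contribute to each power of $q$. ∎

**Proposition 3.2.** *One has*
$$\lim_{L\to\infty}\mathcal T_L=\operatorname{Exp}\Big(\frac{(1-h)\,q\,(s_0^{-1}-1)}{M(1-q)}\Big)\,\mathsf Z.$$

*Proof.* We use the definition (2.8). By (2.5), only hook chains contribute. The trace feeds the output of the $k$-th tensor factor into the input of the $(k+r)$-th. Writing $\mathsf C_k$ for the $k$-th factor of (2.8), we obtain
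$$\mathcal T_L=\sum_\nu\prod_k\ell_k^{|\nu_k|}\prod_{c=1}^r\big\langle\mathsf C_{c+r(L-1)}\,q^{\mathsf d}\cdots q^{\mathsf d}\,\mathsf C_{c+r}\,q^{\mathsf d}\,\mathsf C_c\big\rangle.$$

Moving the operators $q^{\mathsf d}$ to the left multiplies the positions in $\mathsf C_{c+rj}$ by $q^j$. Thus the $c$-th bracket is given by Lemma 2.1 for the pair $(\mathcal B^c,\mathcal B^{c-1})$, where now
$$\mathcal B^c=s_cD_{\nu_c}+\sum_{j=1}^{L-1}q^jD_{\nu_{c+rj}},\qquad 0\le c\le r.$$
Set $\sigma=q+\dots+q^{L-1}$. The four types of factors in Lemma 2.1 combine as follows.

- The factors $\mathsf v$ multiply to $\operatorname{Exp}\big((1-h)\sigma(s_0^{-1}-1)/M\big)$.
- The powers of the $\gamma_i$ turn $\prod_k\ell_k^{|\nu_k|}$ into $\prod_cz_c^{n_c}$.
- By (2.4), the Nekrasov factors multiply to the plethystic exponential of
$$\sum_c\Big((s_c-s_{c-1})V_c^*+h(s_c+\sigma)^*(V_c-V_{c-1})+MV_c^*(V_{c-1}-V_c)\Big)=\mathcal N_\nu+h(q^{-L}-s_0^{-1})V_0.\tag{3.1}$$
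- Since $\nu_0=\nu_n=\emptyset$, the factors $k$ telescope to
$$\frac{k(\mathcal B^r)}{k(\mathcal B^0)}=\operatorname{Exp}\big(hs_0^{-1}V_0-q^LV_0^*\big)\prod_{\chi\in V_0}(-hq^{-L}\chi).$$

By (2.1), the last two items multiply to $\operatorname{Exp}\big(\mathcal N_\nu+(h^{-1}-1)q^LV_0^*\big)$. For fixed $\nu$ this tends $q$-adically to $\operatorname{Exp}(\mathcal N_\nu)$. Only finitely many hook chains contribute to each monomial in $z$. ∎

### 3.2. Proof of Theorem A

Compare Propositions 3.1 and 3.2. ∎

**Example 3.3.** Let $r=2$. The coefficient of $z_2$ in $\mathsf Z$ comes from a single box in $\nu_2$, and equals
$$\frac{(1-h)(1-m_2)}{M}\cdot\frac{1-hq/m_2}{1-hq/(m_1m_2)}.$$
Theorem A then predicts that the coefficient of $qz_2$ in $\mathsf{DT}_{2|2}$ is $h(1-h)(1-m_1)(1-m_2)/(Mm_1m_2)$. Expanding the two terms of (2.2) with $|\overline\pi|=1$ gives the same value.

## 4. The index as a DT partition function

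### 4.1. Truncation

The only terms of $\mathcal N_\nu$ which involve $s_0$ are $-s_0V_1^*$ and $hs_0^{-1}V_0$. Thus the only denominators of $\operatorname{Exp}(\mathcal N_\nu)$ which involve $s_0$ are
$$1-t_1^it_2^jq^ks_0^{-1},\qquad i,j>0.\tag{4.1}$$
In particular we may set $s_0=q^N$ in each coefficient of $\mathsf Z$.

**Lemma 4.1.** *One has $\mathsf Z|_{s_0=q^N}=\mathsf Z_N$.*

*Proof.* By (3.1) with $L$ large, $\operatorname{Exp}(\mathcal N_\nu)$ is the product of $\mathsf N(q^ND_{\nu_{1+rN}},s_0)$ and factors which are regular at $s_0=q^N$. By (2.5) it vanishes there unless $\nu_k=\emptyset$ for all $k>rN$.

Again by (2.5), the terms of $\mathsf Z_N$ vanish outside this same set of hook chains. For such a chain, the computation (3.1) with $L=N$ and $s_0=q^N$ shows that its weight in $\mathsf Z_N$ is $\operatorname{Exp}(\mathcal N_\nu)$. ∎

### 4.2. Poles and support

**Lemma 4.2.** *The series $\mathsf{DT}_{r|r}$ lies in $\mathbb Z[u^{\pm1},w^{-1}][\![t_1,t_2,t_3,q]\!]$, and it is symmetric in each of the sets $t$, $u$, $w$. This expansion is obtained from that of Theorem A by expanding the coefficients in $t_1,t_2$.*

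*Proof.* The symmetry is clear from (2.2).

Expand the insertion in the variables $w_c^{-1}$. Each coefficient is the Euler characteristic of an equivariant coherent class on the Quot scheme. Push it forward along the proper morphism to $\operatorname{Sym}^n\mathbb A^3$, on which the framing torus acts trivially. The symmetric product is finite over $(\operatorname{Sym}^n\mathbb A^1)^3$. Hence the Euler characteristic is a Laurent polynomial divided by $\prod_{i}\prod_{k\le n}(1-t_i^k)$.

At a fixed point, the denominators of the insertion have the form $1-\mathfrak t\,t_1^it_2^jt_3^ku_c/w_d$ with $i,j,k\ge0$. It follows that the coefficient of $q^n$ is some $A\in\mathbb Z[t^{\pm1},u^{\pm1},w^{-1}]$ divided by a product of such factors and factors $1-t_i^k$.

Each denominator which involves $t_3$ has the same expansion in $t_3$ as in $z$. The exponent of $t_3$ in a monomial equals its exponent of $z_r$, and this is nonnegative by Theorem A. So $A$ has no negative powers of $t_3$. By symmetry it has no negative powers of $t_1$ or $t_2$. ∎

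**Lemma 4.3.** *Fix $k$. Among the monomials of $\operatorname{Log}\mathsf{DT}_{r|r}$ in which $t_3$ has exponent $k$, the exponents of $z_1,\dots,z_r$ and of $s_1,\dots,s_{r-1}$ are bounded. If $k=0$, the exponents of the $z_c$ vanish.*

*Proof.* Ignoring $t_1,t_2,q$, write such a monomial as
$$t_3^k\prod_cu_c^{f_c}w_c^{-g_c}=\prod_cz_c^{n_c}m_c^{e_c}.$$
With $n_0=n_r=k$, we have $f_c=n_{c-1}-e_c$ and $g_c=n_c-e_c$. Theorem A gives $n_c\ge0$, so $f_1-g_1\le k$. The symmetry in $u$ and in $w$ then gives $f_c-g_d\le k$ for all $c,d$.

Since $\sum f_c=\sum g_c$, we also get $f_c-g_d\ge-(r-1)k$. Therefore
$$0\le n_c=k+\sum_{d>c}(f_d-g_d)\le rk,$$
and the differences $e_{c+1}-e_c$ are bounded. These differences are the exponents of $s_1,\dots,s_{r-1}$. ∎

### 4.3. Proof of Theorem B

Let $R$ be the coefficient of a monomial in $z$ in $\operatorname{Log}\mathsf{DT}_{r|r}=\Psi+\operatorname{Log}\mathsf Z$. The right hand side shows that $R$ is a rational function of $t_1,t_2,q,s_0,\dots,s_{r-1}$. By (4.1), its denominators are units in
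$$\mathbb Q(q,s_1,\dots,s_{r-1})[s_0^{\pm1}](\!(t_1)\!)(\!(t_2)\!).\tag{4.2}$$

By Lemma 4.2, $R$ also has an expansion as a power series in $t_1,t_2,q$. The two expansions coincide, because both lie in the field $\mathbb Q(s)(\!(q)\!)(\!(t_1)\!)(\!(t_2)\!)$ and represent the same fraction. So each coefficient of $t_1^it_2^j$ in $R$ is rational in $q,s$ and is a Laurent polynomial in $s_0$. By Lemma 4.3 it is also a Laurent polynomial in $s_1,\dots,s_{r-1}$.

The same lemma shows that each power of $t_3$ receives finitely many monomials in $z$. This proves the first assertion.

The substitution $s_0=q^N$ is a homomorphism on the ring (4.2), so it commutes with the expansion in $t_1,t_2$. By Lemma 4.1, under (1.1) we have $\operatorname{Log}\mathsf{DT}_{r|r}=\Psi+\operatorname{Log}\mathsf Z_N$. Finally $q(q^{-N}-1)/(1-q)=\sum_{i=0}^{N-1}x^{ri}$, and expanding $\Delta$ gives
$$\Pi_N=\Psi+\frac{(1-\mathfrak t)UW^*+\mathfrak t(UU^*+WW^*)-1-\mathfrak t}{P}.\tag{4.3}$$
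This proves the second assertion. ∎

## 5. The symmetries of the index

The exchange of $x$ and $y$ is visible in neither $\mathsf Z_N$ nor $\mathsf{DT}_{r|r}$. We derive a third formula, in which the framing sits at one end of a chain of $R$-matrices. We then carry the pairs $(u_c,w_c)$ to the other end, one at a time.

### 5.1. The $R$-matrix

Let $\tau(w)=\prod_i\Gamma_+^{(i)}((1-h)w)$. For two formal alphabets $F,G$ let
$$\mathsf S(F,G)=\Gamma_-^{(1)}(-G)\,\Gamma_-^{(2)}(G)\,\Gamma_+^{(1)}(F)\,\Gamma_+^{(2)}(-hF).$$
It commutes with $\tau(w)$. Let $R_i(a)$ be the operator sending $K_{\boldsymbol\lambda}(a)$ to $K_{\boldsymbol\lambda'}(a')$, where the prime transposes the entries $i$ and $i+1$.

**Lemma 5.1.** *The operator $R_i(a)$ acts only on the factors $i,i+1$, by an operator $\check R_i(\rho)$ depending only on $\rho=a_{i+1}/a_i$. Moreover $\check R(\rho)=\mathbb E_\rho\,\mathsf S(F,G)$, where $\mathbb E_\rho$ is the linear functional on symmetric functions of $F$ and $G$ determined by*
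$$\mathbb E_\rho\Big(H_\lambda[-F]\operatorname{Exp}(-GX/M)\Big)=H_\lambda[X]\prod_{\chi\in B_\lambda}\frac{1-\rho\chi}{1-h\rho\chi}.\tag{5.1}$$
*In particular, $\mathbb E_\rho$ is invariant under $(F,G)\mapsto(pF,G/p)$ for any monomial $p$.*

*Proof.* The Nekrasov factors do not depend on the order of the terms of $\mathcal A$. So (2.9) gives
$$\widehat{\mathsf T}(b,a)=\widehat{\mathsf T}(b,a')R_i(a).\tag{5.2}$$

First let $n=2$ and $\zeta_2=\zeta_0$. The term of (2.8) indexed by $\nu$ is a scalar multiple of
$$\tau(\zeta_0)\,\mathsf S\big(\zeta_1D_\nu-\zeta_0,\ (\zeta_1D_\nu-\zeta_0)^*\big).$$
Hence $\widehat{\mathsf T}=\tau(\zeta_0)\,\mathbb E\,\mathsf S$ for a linear functional $\mathbb E$. Its values are finite linear combinations of matrix entries of $\widehat{\mathsf T}$, so they are rational and may be specialised to $b=a'$. By (2.5), $\widehat{\mathsf T}(a',a')=\tau(\zeta_0)$. Thus (5.2) shows that $R_1(a)=\mathbb E_\rho\mathsf S$ for some functional $\mathbb E_\rho$.

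To compute it, note that $\varpi\,\mathsf S\,\iota$ sends $f$ to $f[-hF]\operatorname{Exp}(-GX/M)$. On the other hand, by (2.7), $\varpi R_1\iota$ multiplies $H_\lambda$ by
$$\frac{k(a_2D_\lambda+a_1)}{k(a_1+a_2D_\lambda)}=\prod_{\chi\in B_\lambda}\frac{h(1-\rho\chi)}{1-h\rho\chi}.$$
This gives (5.1).

For general $n$, suppose that $\gamma_j=1$ for $j<i$ and $\gamma_j=h^{-1}$ for $j>i+1$. By (2.5), only $\nu_i$ can be nonempty in (2.8), and only the pair $(i,i+1)$ contributes to $\mathsf v$. So $\widehat{\mathsf T}$ is a tensor product of operators $\Gamma_+$, a normalised column of length two, and operators $\Gamma_-$.

Apply this to both columns in (5.2), with $(b_i,b_{i+1})=(a_{i+1},a_i)$. Their outer factors agree, and $\widehat{\mathsf T}(b,a')$ is injective. The claim follows from the case $n=2$. ∎

From now on columns have length $N$. For characters $\xi,\varepsilon$, and $\rho=(\rho_1,\dots,\rho_{N-1})$, put
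$$\mathsf E(\xi,\varepsilon)=\Gamma_-^{(N)}(-\xi^*)\Gamma_+^{(N)}(\xi)\,\Gamma_-^{(1)}(h\varepsilon^*)\Gamma_+^{(1)}(-\varepsilon),\qquad\mathbf R(\rho)=\check R_{N-1}(\rho_{N-1})\cdots\check R_1(\rho_1).$$
If $N=1$ we only allow $\varepsilon=0$. Write $w=\zeta_0$ and $u=\zeta_N$.

If $b_i=a_i$ for all $i<N$, then all the $\nu_i$ in (2.8) are empty, and
$$\widehat{\mathsf T}(b,a)=\mathsf E(u-w,0)\,\tau(w).\tag{5.3}$$
If instead $b_i=a_{i+1}$ for all $i<N$, we use (5.2) to move $a_1$ to the last place, and obtain
$$\widehat{\mathsf T}(b,a)=\mathsf E(u-w,0)\,\tau(w)\,\mathbf R(\rho),\qquad\rho_i=a_{i+1}/a_1.\tag{5.4}$$

### 5.2. A trace formula for the index

For alphabets $F_i,G_i$, with $1\le i\le N-1$, define
$$\begin{aligned}\mathcal Q(F,G;\xi,\varepsilon)={}&\sum_{i=2}^{N-1}(F_iG_{i-1}+\mathfrak tF_{i-1}G_i)-(t_3+\mathfrak t)\sum_{i=1}^{N-1}F_iG_i\\&+\xi G_{N-1}+\mathfrak t\xi^*F_{N-1}+\varepsilon G_1+\mathfrak t\varepsilon^*F_1,\end{aligned}$$
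$$\Omega(\rho;\xi,\varepsilon)=P\operatorname{Log}\Big(\mathbb E_{\rho_1}\cdots\mathbb E_{\rho_{N-1}}\operatorname{Exp}(\mathcal Q/P)\Big)+(1-t_3)(1-h)\sum_i\rho_i.$$
Here $\mathbb E_{\rho_i}$ acts on $F_i,G_i$. For $N=1$ set $\Omega=0$.

Only terms with $\deg F_i=\deg G_i$ survive. In $\mathcal Q$, the alphabet $F_1$ always comes with $t_3$, and $F_i$ comes with $t_3$ or with $G_{i-1}$. So each power of $t_3$ involves only finitely many degrees in the $F_i$. Its coefficient is a Laurent polynomial in the variables of $\xi,\varepsilon$, with coefficients in $\Bbbk[\![\rho]\!]$.

Apply Wick's formula (2.6) in each tensor factor. The contractions of $\tau$ with each $\mathsf S$ cancel, and we get
$$\begin{aligned}P\operatorname{Log}\operatorname{Tr}\big(t_3^{\mathsf d}\,\mathsf E(\xi,\varepsilon)\,\tau(w)\,\mathbf R(\rho)\big)={}&\Omega(\rho;\xi,\varepsilon)-(1-t_3)(1-h)\textstyle\sum_i\rho_i+Nt_3M\\&-t_3\xi\xi^*-\mathfrak t\varepsilon\varepsilon^*+(t_3-\mathfrak t)\,w\,(h\varepsilon^*-\xi^*).\end{aligned}\tag{5.5}$$

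The substitution $F_i=\mathfrak t^{i-1}F'_{N-i}$, $G_i=\mathfrak t^{1-i}G'_{N-i}$ gives
$$\mathcal Q(F,G;\xi,\varepsilon)=\mathcal Q(F',G';\varepsilon,\mathfrak t^{2-N}\xi).\tag{5.6}$$
Let $\rho^{\rm rev}$ be $\rho$ in reverse order. By the scale invariance of $\mathbb E_\rho$,
$$\Omega(\rho;\xi,\varepsilon)=\Omega(\rho^{\rm rev};\varepsilon,\mathfrak t^{2-N}\xi),\qquad\Omega(\rho;p\xi,p\varepsilon)=\Omega(\rho;\xi,\varepsilon).\tag{5.7}$$
These hold in each total degree in the $F_i$, before and hence after taking $\operatorname{Log}$. By the finiteness just noted, they are identities of formal sums.

Define $\{A,B\}=AB^*+\mathfrak tA^*B$. Note that $\{\mathfrak tA,B\}=\{B,A\}$ and $\{pA,pB\}=\{A,B\}$.

**Proposition 5.2.** *Under (1.1), and with $\rho_i=x^{ri}$,*
$$P\,\mathsf i_N=\Omega(\rho;U-W,0)+\{U,W\}+Nt_3M+(1-h)(1-t_3)-1-\mathfrak t.$$

*Proof.* Let $b^c=(q^{N-1},\dots,q,s_c)$ for $1\le c\le r$, and let $b^0=qb^r$. Let $\widehat{\mathsf T}_c=\widehat{\mathsf T}(b^c,b^{c-1})$ with $\zeta_0=w_c$, so that $\zeta_N=u_c$. By (2.9),
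$$\mathsf Z_N=\operatorname{Tr}\big(t_3^{\mathsf d}\,\widehat{\mathsf T}_r\cdots\widehat{\mathsf T}_1\big).$$
The column $\widehat{\mathsf T}_1$ has the form (5.4) with $\rho_i=q^{-i}$, and the others have the form (5.3). Normal ordering gives
$$\widehat{\mathsf T}_r\cdots\widehat{\mathsf T}_1=\operatorname{Exp}(\Delta/M)\,\mathsf E(U-W,0)\,\tau(W)\,\mathbf R(\rho).$$
Now combine (5.5) and (4.3). ∎

### 5.3. Moving one pair of framing weights

**Lemma 5.3.** *Let $N\ge2$. Let $u,w,\rho_1,\dots,\rho_{N-1}$ be independent variables, and let $\xi,e$ be signed sums of further independent variables. Put $\hat w=\mathfrak t^Nw$ and $\tilde\rho_i=\mathfrak t^{N-i}\rho_iw/u$. Then, as formal sums,*
$$\Omega(\rho;\xi+u-w,\mathfrak t^{1-N}e)+\{\xi+u,w\}-\{u,\xi\}=\Omega\big(\tilde\rho;\xi,\mathfrak t^{1-N}(e+\hat w-u)\big)+\{e+\hat w,u\}-\{\hat w,e\}.$$

*Proof.* Put $\varepsilon=\mathfrak t^{1-N}e$. Set $\zeta_0=w$, $\zeta_i=\rho_iw$, $\zeta_N=u$ and $v_i=\zeta_i/\zeta_{i-1}$. Introduce auxiliary variables $\eta_i$, and consider the column $\mathsf T$ with
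$$b_i=v_ia_i,\qquad a_{i+1}=\eta_ib_i,\qquad\text{so that }\ \ell_i=\eta_iv_iv_{i+1}.$$

Let $\Sigma$ be the set consisting of $t_3$, the monomials $\chi$ occurring in $\xi/\zeta_{N-1}$ or in $\varepsilon/\zeta_1$, and the corresponding monomials $t_3/\chi$. We work with power series in the elements of $\Sigma$, with coefficients in $\Bbbk[\![v,\eta]\!][v^{-1},\eta^{-1}]$. Each such coefficient of $\operatorname{Tr}(t_3^{\mathsf d}\mathsf E(\xi,\varepsilon)\mathsf T)$ involves finitely many matrix entries of $\mathsf T$.

*Step 1: a sum with a reflection symmetry.* Let $\mathsf T_\emptyset$ be the term of (2.8) in which all partitions are empty. Write $\mathcal Z_i=\zeta_iD_{\nu_i}$. By (2.1),
$$\prod_i\ell_i^{|\nu_i|}\prod_i\mathsf N(\mathcal Z_i,\mathcal Z_{i-1})=\prod_i(h\eta_i)^{|\nu_i|}\operatorname{Exp}\Big(\sum_i\frac{\mathcal Z_i\mathcal Z_{i-1}^*-v_i}{M}\Big).$$
Wick's formula then gives
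$$\operatorname{Tr}\big(t_3^{\mathsf d}\mathsf E(\xi,\varepsilon)\mathsf T\big)=\operatorname{Tr}\big(t_3^{\mathsf d}\mathsf E(\xi,\varepsilon)\mathsf T_\emptyset\big)\cdot\mathcal S(\eta),\tag{5.8}$$
where
$$\mathcal S(\eta)=\sum_\nu\prod_i\frac{(h\eta_i)^{|\nu_i|}}{\mathsf N(D_{\nu_i},D_{\nu_i})}\operatorname{Exp}\Big(\frac{\mathcal Q_\nu-\mathcal Q_\emptyset}{P}\Big),\qquad\mathcal Q_\nu=\mathcal Q(\mathcal Z,\mathcal Z^*;\xi+u,\varepsilon+\mathfrak tw).$$

This is a power series in the $\eta_i$, the $v_i$, the $t_3/v_i$ and the elements of $\Sigma$. By (5.6), it is invariant under the reflection
$$\zeta_i'=\mathfrak t^{i+1-N}\zeta_{N-i},\qquad\xi'=\varepsilon,\qquad\varepsilon'=\mathfrak t^{2-N}\xi,\qquad\eta'=\eta^{\rm rev}.\tag{5.9}$$
Since $v_i'=\mathfrak t/v_{N+1-i}$, the reflection matches these expansion variables with their primed versions, up to powers of $h$. It is therefore compatible with $\operatorname{Log}$.

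*Step 2: the value at $\eta=1$.* We have
$$M\operatorname{Log}\mathsf v=\sum_{i<j}\eta_i\cdots\eta_{j-1}\,v_{i+1}\cdots v_{j-1}\,(h-v_j)(1-v_i).$$
So $\mathsf v^\circ=\mathsf v\cdot\operatorname{Exp}(-h\sum\eta_i/M)$ lies in $\Bbbk[\eta][\![v]\!]$. By Remark 2.4, the entries of $\widehat{\mathsf T}$ lie in $\Bbbk[\eta^{\pm1}][\![v]\!][v^{-1}]$, because $a_{i+1}/a_i=\eta_iv_i$ and $b_{i+1}/b_i=\eta_iv_{i+1}$.

By (5.8), every coefficient of $\mathcal S(\eta)\operatorname{Exp}(-h\sum\eta_i/M)$ is then a polynomial in $\eta$. Let $\mathcal S^\circ$ be its value at $\eta=(1,\dots,1)$. It is still invariant under (5.9). At $\eta=1$ the column has the form (5.4), so
$$\mathcal S^\circ=\mathsf v^\circ\cdot\frac{\operatorname{Tr}\big(t_3^{\mathsf d}\,\mathsf E(\xi,\varepsilon)\,\mathsf E(u-w,0)\,\tau(w)\,\mathbf R(\rho)\big)}{\operatorname{Tr}\big(t_3^{\mathsf d}\,\mathsf E(\xi,\varepsilon)\,\mathsf T_\emptyset\big)}.$$

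*Step 3: evaluation.* At $\eta=1$ the sum for $\mathsf v^\circ$ telescopes:
$$M\operatorname{Log}\mathsf v^\circ=\frac uw-\sum_{i=1}^Nv_i+(1-h)\sum_{i=1}^{N-1}\rho_i.$$
The numerator is computed by (5.5), since
$$\mathsf E(\xi,\varepsilon)\,\mathsf E(u-w,0)=\operatorname{Exp}\big(-\xi(u-w)^*/M\big)\,\mathsf E(\xi+u-w,\varepsilon).$$
By (2.6), $P\operatorname{Log}$ of the denominator is
$$\begin{aligned}&Nt_3M+\sum_{i=1}^N(t_3v_i+\mathfrak t/v_i-t_3-\mathfrak t)-t_3\xi\xi^*-\mathfrak t\varepsilon\varepsilon^*\\&\quad+\xi(\zeta_{N-1}^{-1}-u^{-1})+\xi^*(\mathfrak t\zeta_{N-1}-t_3u)+\varepsilon(\zeta_1^{-1}-w^{-1})+\mathfrak t\varepsilon^*(\zeta_1-hw).\end{aligned}$$
Collecting terms, we find
$$\begin{aligned}P\operatorname{Log}\mathcal S^\circ={}&\Omega(\rho;\xi+u-w,\varepsilon)+\{\xi+\varepsilon+u,w\}\\&-\{\xi,\zeta_{N-1}\}-\{\varepsilon,\zeta_1\}-\sum_i(v_i+\mathfrak t/v_i)+(N-1)(t_3+\mathfrak t).\end{aligned}$$

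The second line is invariant under (5.9), and hence so is the right hand side of the first. That expression equals
$$\Omega(\rho;\xi+u-w,\varepsilon)+\{\xi+u,w\}+\{\hat w,e\}.$$
Under (5.9) we have $u'=\mathfrak tw$, $w'=\mathfrak t^{1-N}u$ and $\rho'=\tilde\rho^{\,\rm rev}$. By (5.7), the expression becomes
$$\Omega\big(\tilde\rho;\xi,\varepsilon+\mathfrak tw-\mathfrak t^{1-N}u\big)+\{u,\xi\}+\{e+\hat w,u\}.$$
Equating the last two displays proves the lemma. ∎

### 5.4. Proof of Theorem C

Part (1) follows from Theorem B and Lemma 4.2.

We next prove the invariance in (3). For $N=1$ it is immediate from Proposition 5.2, so let $N\ge2$. Keep the $u_c$, $w_c$ and $\rho_i$ independent. Apply Lemma 5.3 successively for $c=1,\dots,r$, with
$$(u,w)=(u_c,w_c),\qquad\xi_c=\sum_{d>c}(u_d-w_d),\qquad e_c=\sum_{d<c}(\hat w_d-u_d).$$
Put $\widehat W=\mathfrak t^NW$ and $C=\sum_{c<d}(\{u_c,u_d\}+\{w_d,w_c\})$. The brackets on the left hand sides add up to $\{U,W\}-C$, and those on the right hand sides to $\{\widehat W,U\}-C$. Using (5.7) once more, we obtain
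$$\Omega(\rho;U-W,0)+\{U,W\}=\Omega(\hat\rho;\widehat W-U,0)+\{\widehat W,U\},\qquad\hat\rho_i=\mathfrak t^{ri}s_0\,\rho_{N-i}.\tag{5.10}$$

Now substitute (1.1) and $\rho_i=x^{ri}$. Only finitely many monomials of the left hand side specialise to a given monomial. The right hand side is the same formal sum, so the identity survives. We have $\hat\rho_i=y^{ri}$ and $(\widehat W,U)=x^N(y^N\chi_\beta,\chi_\alpha)$. By Proposition 5.2, the expansion of $\mathsf i_N$ in $\Bbbk[\alpha^{\pm1},\beta^{\pm1}](\!(x)\!)[\![t_3]\!]$ is invariant under $(x,y,\alpha,\beta)\mapsto(y,x,\beta,\alpha)$.

Here we expanded in $x$ before $t_1,t_2$, whereas Theorem B uses the opposite order. By Proposition 5.2 and (5.1), the denominator of each coefficient of $t_3^k$ is a product of a polynomial in $t_1,t_2$, a power of $x$, and factors $1-x^lt_1^it_2^j$ with $l,i,j>0$. These last factors have the same expansion in either order. So the two expansions of $\mathsf i_N$ agree.

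It remains to prove (2). If $x^{-j}t_1^{k_1}t_2^{k_2}t_3^{k_3}$ occurs with $j>0$, then so does its image $x^j\prod_it_i^{k_i-j}$. Hence all $k_i\ge j$, and the original monomial is $y^j\prod_it_i^{k_i-j}$.

By Lemma 4.3, at $t_3=0$ the series $\operatorname{Log}\mathsf{DT}_{r|r}$ reduces to the first term of $\Psi$. Theorem B then gives
$$\mathsf i_N\big|_{t_1=t_2=t_3=0}=x^N\chi_\alpha\chi_\beta^*+x^r+\dots+x^{r(N-1)},$$
so there is no constant term.

Finally, each weight in $\mathsf Z_N$ is a product of factors $(1-\text{monomial})^{\pm1}$. Its iterated Laurent expansions are integral, and $\operatorname{Log}$ preserves integrality. ∎

### 5.5. Proof of Corollary D

The first formula is Proposition 5.2 for $N=1$. For the second, fix a monomial in $t_1,t_2,t_3$. By Theorem B, its coefficient in $\operatorname{Log}\mathsf{DT}_{r|r}$ is a polynomial in the $w_c^{-1}$. Under (1.1) the part of degree $d$ acquires the factor $x^{Nd}$. Only $d=0$ survives as $N\to\infty$, and that part is (2.3). ∎

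*Remark 5.4.* For $N=2$, the form $\mathcal Q$ depends only on $\xi+\varepsilon$. A single application of Lemma 5.3 then shows that $\mathsf i_2$ is invariant under $(u_c,w_c,\rho)\mapsto(\mathfrak tw_c,\,u_c/\mathfrak t,\,\mathfrak t\rho w_c/u_c)$, where $\rho=x^r$. So it is symmetric in the $2r$ variables $u_c,\mathfrak tw_c$, at fixed $\rho\prod_cw_c$. This is the Weyl group of the expected enhanced flavour symmetry $SU(2r)$.

### 5.6. Two open comparisons

Two further descriptions of the index have been conjectured, and we do not prove them here. One is the tensor branch integral of [KR]. The other is the expansion in indices of M2-branes on $S^1\times S^2/\mathbb Z_r$ [CKLR, Oka2]. By Theorem B, the latter becomes a conjectural formula for tautological invariants of $\mathrm{Quot}_{\mathbb A^3}(\mathscr O^{\oplus r},n)$, namely the Taylor coefficients of $\mathsf{DT}_{r|r}$ in the variables $w_c^{-1}$.
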